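\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\cBall}{\overline{\mathbf{B}}}
\newcommand{\cover}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\bf\LARGE Orbits along chains of covering relations\\[4pt]
in Banach spaces without the Fixed Point Index}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Szczelina and Zgliczy\'nski that
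chains of covering relations between h-sets with tails are followed by true
orbits, and closed chains by periodic orbits. An explicit formula rewrites
each covering relation in a cross form. The orbits along a chain then become
the fixed points of one compact self-map of a convex set, and the Schauder
theorem provides such a point. No degree or index is used. The same argument
handles periodic, one-sided and two-sided chains, with any number of exit
directions and any homotopy allowed by the definition.
\end{abstract}

\section{Introduction}

We consider the problem of finding a sequence $(x_i)$ in a real Banach space
such that
\begin{equation}
\label{eq:orbit}
x_i \in |N_i|, \qquad x_{i+1} = P_i(x_i), \qquad i \in I.
\end{equation}
Here $I$ is $\Z/k\Z$, $\N$ or $\Z$, the maps $P_i$ are compact, and each set
$|N_i|$ is, in suitable coordinates, a product of two finite dimensional
balls and a convex tail. The assumption is that $P_i$ stretches $N_i$ across
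$N_{i+1}$ in the sense of a \emph{covering relation}
(Definition~\ref{def:cover}).

In \cite{SZ}, Szczelina and Zgliczy\'nski solved \eqref{eq:orbit} for closed
chains and for one-sided chains given by a transition matrix. These are the
two results they call their main theorems (Section~4.3 of \cite{SZ};
Theorems~\ref{thm:periodic} and \ref{thm:symbolic} below). They turn finitely
many computer-verified inequalities into periodic solutions and symbolic
dynamics of Delay Differential Equations (DDEs). The proof in \cite{SZ} rests
on the Fixed Point Index for compact maps on Absolute Neighbourhood Retracts
(ANRs). It needs the existence of this index, its homotopy, multiplicativity
and normalization properties, the fact that convex sets are ANRs, and the
index of a linear map. This gives periodic orbits. The other orbits come from
a second argument, taken from \cite{WZ}, in which finite chains are closed by
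artificial coverings and one passes to a limit.

In this work we obtain both theorems, under unchanged hypotheses, from a
single application of the Schauder theorem. The idea is to solve the exit
coordinate backward in time and the other coordinates forward, while the
homotopy parameter is made a function of the unknowns. This function equals
$1$ on the relevant part of the boundary, where the linear model rules out
fixed points, and it is forced to equal $0$ at every fixed point. Since each
link of the chain has its own parameter, the length of the chain plays no
role. The Schauder theorem is itself the special case of
Theorem~\ref{thm:periodic} in which only the tail is present, so every proof
has to contain it. The rigorous integrator of \cite{SZ} and the computations
made with it are a separate matter and we do not revisit them.

Section~\ref{sec:statements} contains the definitions and statements, and
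Section~\ref{sec:proof} the whole proof. In Section~\ref{sec:applications} we
derive the consequences that are used for DDEs.

\subsection{Relation to other research in the field}

Covering relations are related to the windows of Easton \cite{Easton}. The
finite dimensional theorem with many exit directions is due to Zgliczy\'nski
and Gidea \cite{ZG}, who used the Brouwer degree. Wilczak and Zgliczy\'nski
\cite{WZ} treated compact sets in normed spaces by means of the index on
ANRs, and \cite{SZ} moved the compactness assumption from the sets to the
maps. Gierzkiewicz and Szczelina \cite{GS} quote the result of \cite{SZ} in
their infinite dimensional Sharkovskii theorem. The recent proof of chaos in
the Mackey--Glass equation \cite{HLM} takes another route, through a
transverse homoclinic orbit.

More elementary arguments are known under other stretching hypotheses, which
concern opposite faces of a box or paths joining them. See Pireddu and
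Zanolin \cite{PZ}, who build on the Poincar\'e--Miranda theorem, and Mawhin
\cite{Mawhin} for $\R^n$, and Feltrin \cite{Feltrin} for cylinders in normed
spaces. We are not aware of an earlier index-free proof for the general
covering relations of \cite{SZ}.

The devices we use are classical. Writing a saddle map in cross form and
finding its orbits as fixed points in a product of spaces is Shilnikov's
method \cite{Shilnikov,Turaev}; there the cross form comes from hyperbolicity
and is a contraction. Replacing a homotopy parameter by an Urysohn function
is the idea behind the topological transversality theorem of Granas, see
\cite{GD}. The radial retraction is used as in Schaefer's theorem
\cite{Schaefer}. Our contribution is Lemma~\ref{lem:cross}, which combines
these devices to give a continuous cross form for every covering relation.

\subsection{Notation}

We fix an arbitrary norm on each $\R^n$ and write $\Ball_n$, $\cBall_n$ for
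the open and the closed unit ball. For $n=0$ both are $\{0\}$. The radial
retraction $\rho : \R^n \to \cBall_n$ is $\rho(v) = v/\max(1,\|v\|)$. It is
continuous, it is the identity on $\cBall_n$, and
\begin{equation}
\label{eq:rho}
\|\rho(v)\| < 1 \quad \text{implies} \quad \rho(v) = v.
\end{equation}
A continuous map is \emph{compact} if its image has compact closure. We work
in a real Banach space $\X = \R^d \times \X_2$. Given a splitting
$\R^d = \R^u \times \R^s$, we write points of $\X$ as $(p,q,r)$ and maps into
$\X$ as $G = (G^u, G^s, G^{\rm tail})$.

\section{\label{sec:statements}Topological tools}

\subsection{The fixed point theorem}

The only fixed point result we need is the following.

\begin{theorem}[Schauder \cite{Schauder}, see also \cite{GD}]
\label{thm:schauder}
If $D$ is a nonempty, closed, bounded and convex subset of a Banach space,
then every compact map $F : D \to D$ has a fixed point.
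\end{theorem}

\subsection{Covering relations for h-sets with tails}

The next two definitions are those of \cite[Section~4.3]{SZ}, written in
coordinates.

\begin{definition}
An \emph{h-set with tail} $N$ is given by integers $u,s \ge 0$ with $u+s=d$,
a homeomorphism $c : \R^d \to \R^u \times \R^s$, and a nonempty, closed,
bounded and convex set $T_N \subset \X_2$. We put
\begin{equation*}
c_N = (c, Id), \qquad N_c = \cBall_u \times \cBall_s \times T_N, \qquad
|N| = c_N^{-1}(N_c),
\end{equation*}
and we call $u$ the number of exit directions.
\end{definition}

\begin{definition}
\label{def:cover}
Let $N$, $M$ be h-sets with tails with the same $u$, let $P : |N| \to \X$ be
compact, and put $P_c = c_M \circ P \circ c_N^{-1}$. We write $N \cover{P} M$
if there are a compact map $H : [0,1] \times N_c \to \X$, a linear map
$A : \R^u \to \R^u$ and a point $\bar r \in T_M$ such that, for all
$t \in [0,1]$ and $x = (p,q,r) \in N_c$:
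\begin{itemize}
\item (C0) $H^{\rm tail}(t,x) \in T_M$;
\item (C1) $H(0,x) = P_c(x)$;
\item (C2) $H(t,x) \notin M_c$ if $\|p\| = 1$;
\item (C3) $H(t,x) \notin \cBall_u \times \partial\Ball_s \times T_M$;
\item (C4) $H(1,x) = (Ap, 0, \bar r)$, and $\|Ap\| > 1$ if $\|p\| = 1$.
\end{itemize}
\end{definition}

Here are the two results to be proved.

\begin{theorem}[\cite{SZ}]
\label{thm:periodic}
If $N_1 \cover{P_1} N_2 \cover{P_2} \cdots \cover{P_k} N_{k+1} = N_1$, then
there is $x \in |N_1|$ such that
$(P_i \circ \cdots \circ P_1)(x) \in |N_{i+1}|$ for $1 \le i < k$ and
$(P_k \circ \cdots \circ P_1)(x) = x$.
\end{theorem}

\begin{theorem}[\cite{SZ}]
\label{thm:symbolic}
Let $N_1,\ldots,N_k$ be h-sets with tails, $\mathcal{F}$ a family of compact
maps, and $Cov$ a collection of relations $N_j \cover{P} N_l$ with
$P \in \mathcal{F}$. Put $B_{jl} = 1$ if $Cov$ contains a relation from $N_j$
to $N_l$, and $B_{jl} = 0$ otherwise.

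For every $\alpha \in \{1,\ldots,k\}^{\N}$ with
$B_{\alpha_i \alpha_{i+1}} = 1$ for all $i$, there are points
$x_i \in |N_{\alpha_i}|$ and maps $P_i \in \mathcal{F}$ such that
$x_{i+1} = P_i(x_i)$ for all $i \in \N$. If $\alpha$ is $T$-periodic, then
$(x_i)$ can be taken $T$-periodic.
\end{theorem}

Both are instances of one statement, which also allows two-sided chains and
infinitely many different sets.

\begin{theorem}
\label{thm:chain}
Let $I$ be $\Z/k\Z$ with $k \ge 1$, or $\N$, or $\Z$. If
$N_i \cover{P_i} N_{i+1}$ for all $i \in I$, then \eqref{eq:orbit} has a
solution.
\end{theorem}

\section{\label{sec:proof}Cross form and existence of orbits}

\subsection{A single covering relation}

\begin{lemma}
\label{lem:cross}
Let $N \cover{P} M$. There are continuous maps
$U : N_c \times M_c \to \cBall_u$ and $S : N_c \times M_c \to \cBall_s$ such
that, for $x = (p,q,r) \in N_c$ and $y = (p',q',r') \in M_c$, the equality
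$y = P_c(x)$ holds if and only if
\begin{equation}
\label{eq:cross}
p = U(x,y), \qquad q' = S(x,y), \qquad r' = P_c^{\rm tail}(x).
\end{equation}
\end{lemma}
\textbf{Proof:}
By (C4) we have $\|Av\| > \|v\|$ for $v \ne 0$. Hence $A$ is invertible and
$A^{-1}(\cBall_u) \subset \Ball_u$. On $N_c \times M_c$ define
\begin{align*}
a(x,y) &= \min_{t \in [0,1]}
   \bigl( \|p' - H^u(t,x)\| + \|q' - H^s(t,x)\| \bigr), \\
b(x,y) &= (1 - \|p\|)(1 - \|q'\|).
\end{align*}
Both functions are nonnegative and continuous (for $a$, because $[0,1]$ is
compact). They have no common zero. Indeed, if $a(x,y) = 0$, then by (C0)
some $H(t,x)$ lies in $\{p'\} \times \{q'\} \times T_M \subset M_c$, so
$\|p\| < 1$ by (C2) and $\|q'\| < 1$ by (C3). Thus $\lambda = a/(a+b)$ is a
continuous function with values in $[0,1]$. Writing $\lambda$ for
$\lambda(x,y)$, we set
\begin{equation}
\label{eq:US}
U(x,y) = \rho\Bigl( p + A^{-1}\bigl(p' - H^u(\lambda,x)\bigr) \Bigr),
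\qquad
S(x,y) = \rho\bigl( H^s(\lambda,x) \bigr).
\end{equation}

Assume \eqref{eq:cross}. If $b = 0$, then $\lambda = 1$, and (C4) gives
$p = \rho(A^{-1}p') \in \Ball_u$ and $q' = 0$, which contradicts $b = 0$.
Therefore $\|p\| < 1$ and $\|q'\| < 1$. By \eqref{eq:rho} we may erase $\rho$
in \eqref{eq:US}, and the first two equations of \eqref{eq:cross} become
\begin{equation*}
p' = H^u(\lambda,x), \qquad q' = H^s(\lambda,x).
\end{equation*}
So $a = 0$, and hence $\lambda = 0$. Now (C1) and the third equation of
\eqref{eq:cross} give $y = P_c(x)$.

Conversely, if $y = P_c(x)$, then $a = \lambda = 0$, so $U(x,y) = \rho(p) = p$
and $S(x,y) = \rho(q') = q'$.
\qed

\subsection{Chains of covering relations}

\textbf{Proof of Theorem~\ref{thm:chain}:}
Let $U_i$, $S_i$ be the maps from Lemma~\ref{lem:cross} for
$N_i \cover{P_i} N_{i+1}$. Put $D = \prod_{i \in I} N_{i,c}$ and define
$F : D \to D$ by
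\begin{equation}
\label{eq:F}
F(z)_i = \Bigl( U_i(z_i, z_{i+1}),\ S_{i-1}(z_{i-1}, z_i),\
P_{i-1,c}^{\rm tail}(z_{i-1}) \Bigr).
\end{equation}
The last entry lies in $T_{N_i}$ by (C0) and (C1). When $I = \N$ and $i = 0$,
we replace the last two entries by $0$ and any chosen point of $T_{N_0}$.

In the product topology $F$ is continuous. Its image lies in the compact set
$\prod_{i} (\cBall_u \times \cBall_s \times K_i) \subset D$, where $K_i$ is
the closure of the range of the last entry of \eqref{eq:F}. Each $K_i$ is
compact because the maps of the chain are.

To place $D$ in a Banach space, choose weights $w_i > 0$ with
$\sum_i w_i \sup_{v \in N_{i,c}} \|v\| < \infty$. Then $D$ is a nonempty,
closed, bounded and convex subset of the Banach space of all $z \in \X^I$
with finite norm $\sum_i w_i \|z_i\|$. By dominated convergence, this norm
induces the product topology on $D$.

Theorem~\ref{thm:schauder} now gives a fixed point $z$ of $F$. For each
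$i \in I$, the first entry of $z_i = F(z)_i$ and the last two entries of
$z_{i+1} = F(z)_{i+1}$ are exactly the equations \eqref{eq:cross} for the
pair $(z_i, z_{i+1})$. Hence $z_{i+1} = P_{i,c}(z_i)$, and the points
$x_i = c_{N_i}^{-1}(z_i)$ solve \eqref{eq:orbit}.
\qed

\noindent
\textbf{Proof of Theorems~\ref{thm:periodic} and \ref{thm:symbolic}:}
Theorem~\ref{thm:periodic} is the case $I = \Z/k\Z$. For
Theorem~\ref{thm:symbolic}, pick for each $i$ a relation
$N_{\alpha_i} \cover{P_i} N_{\alpha_{i+1}}$ from $Cov$ and take $I = \N$. If
$\alpha$ is $T$-periodic, use the first $T$ of these relations with
$I = \Z/T\Z$ and repeat the resulting points and maps periodically.
\qed

\begin{rem}
The proof does not use the compactness of the homotopies, and it uses
$H^{\rm tail}$ only through (C0) and (C1). For a closed chain with
$\X_2 = \{0\}$, the set $D$ is a finite product of balls and the Brouwer
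fixed point theorem suffices. In the opposite case $d = 0$, $k = 1$, every
compact map $P : T_N \to T_N$ gives $N \cover{P} N$ through the straight line
homotopy to a constant, and Theorem~\ref{thm:periodic} reduces to
Theorem~\ref{thm:schauder}.
\end{rem}

\section{\label{sec:applications}Applications}

The proof of the main theorems is complete. We add two known facts, with
their proofs, to show that the remaining topological steps in the
applications of \cite{SZ} need no index either.

\subsection{One exit direction}

The computations in \cite{SZ} check coverings through the following
criterion.

\begin{lemma}[cf.\ {\cite[Section~4.3]{SZ}}]
\label{lem:one}
Let $N$, $M$ be h-sets with tails with $u = 1$ and let $P : |N| \to \X$ be
compact, with $P_c(N_c) \subset \R \times \Ball_s \times T_M$. Assume there
is $\kappa \in \{-1,1\}$ such that $\kappa\, p\, P_c^u(x) > 1$ for all
$x = (p,q,r) \in N_c$ with $p = \pm 1$. Then $N \cover{P} M$.
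\end{lemma}
\textbf{Proof:}
Take $\bar r \in T_M$ and $H(t,x) = (1-t)P_c(x) + t\,(2\kappa p, 0, \bar r)$.
This map is compact and satisfies (C1) and (C4). Condition (C0) follows from
the convexity of $T_M$, (C2) from $\kappa\, p\, H^u(t,x) > 1$ for
$p = \pm 1$, and (C3) from $\|H^s(t,x)\| < 1$.
\qed

\subsection{Symbolic dynamics}

\begin{pro}
\label{pro:horseshoe}
Let $|N_1| \cap |N_2| = \emptyset$, $Y = |N_1| \cup |N_2|$, and let
$P : Y \to \X$ be compact, with $N_j \cover{P} N_l$ for all
$j,l \in \{1,2\}$. Then there is a compact set $\Lambda \subset Y$ with
$P(\Lambda) = \Lambda$ such that the itinerary map
$g : \Lambda \to \{1,2\}^{\N}$, defined by $P^i(x) \in |N_{g(x)_i}|$, is a
continuous surjection. It satisfies $g \circ P = \sigma \circ g$, where
$\sigma$ is the shift, and each $T$-periodic sequence is the itinerary of a
$T$-periodic point.
\end{pro}
\textbf{Proof:}
The set $K = Y \cap \overline{P(Y)}$ is compact. The two-sided orbits of $P$
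in $Y$ form a closed, shift invariant subset of $K^{\Z}$. Its projection
$\Lambda$ to the coordinate $0$ is therefore compact, and
$P(\Lambda) = \Lambda$. The map $g$ is continuous because $|N_1|$ and $|N_2|$
are closed and disjoint, and $g \circ P = \sigma \circ g$ by definition.
Theorem~\ref{thm:chain} gives surjectivity for $I = \Z$ and the periodic
points for $I = \Z/T\Z$.
\qed

For the delay-perturbed R\"ossler system, the four coverings of
Proposition~\ref{pro:horseshoe} are verified in \cite[Section~5]{SZ} for the
second iterate of a Poincar\'e map. For the Mackey--Glass equation, three
closed chains of length one or two are verified there, and
Theorem~\ref{thm:periodic} applies to them. Since Definition~\ref{def:cover}
is the one used in \cite{SZ}, those computations combine with the present
proof as they stand.

\begin{thebibliography}{99}

\bibitem{Easton}
R.~W. Easton.
Isolating blocks and symbolic dynamics.
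\emph{J. Differential Equations}, 17:96--118, 1975.

\bibitem{Feltrin}
G.~Feltrin.
A note on a fixed point theorem on topological cylinders.
arXiv:1503.07844, 2015.

\bibitem{GS}
A.~Gierzkiewicz and R.~Szczelina.
Sharkovskii theorem for infinite dimensional dynamical systems.
arXiv:2411.19190, 2024.

\bibitem{GD}
A.~Granas and J.~Dugundji.
\emph{Fixed Point Theory}.
Springer, New York, 2003.

\bibitem{HLM}
O.~H\'enot, J.-P. Lessard, and J.~D. Mireles James.
The Mackey--Glass equation is chaotic.
arXiv:2612.30419, 2026.

\bibitem{Mawhin}
J.~Mawhin.
Variations on some finite-dimensional fixed-point theorems.
\emph{Ukrain. Mat. Zh.}, 65(2):266--272, 2013.

\bibitem{PZ}
M.~Pireddu and F.~Zanolin.
Cutting surfaces and applications to periodic points and chaotic-like
dynamics. arXiv:0704.2328, 2007.

\bibitem{Schaefer}
H.~Schaefer.
\"Uber die Methode der a priori-Schranken.
\emph{Math. Ann.}, 129:415--416, 1955.

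\bibitem{Schauder}
J.~Schauder.
Der Fixpunktsatz in Funktionalr\"aumen.
\emph{Studia Math.}, 2:171--180, 1930.

\bibitem{Shilnikov}
L.~P. Shilnikov.
On a Poincar\'e--Birkhoff problem.
\emph{Math. USSR-Sb.}, 3:353--371, 1967.

\bibitem{SZ}
R.~Szczelina and P.~Zgliczy\'nski.
High-order Lohner-type algorithm for rigorous computation of Poincar\'e maps
in systems of Delay Differential Equations with several delays.
arXiv:2206.13873, 2022.

\bibitem{Turaev}
D.~Turaev.
Hyperbolic sets and Markov partitions. Lecture notes,
\url{https://www.ma.ic.ac.uk/~dturaev/chaosnotes.pdf}.

\bibitem{WZ}
D.~Wilczak and P.~Zgliczy\'nski.
Symbolic dynamics for Kuramoto--Sivashinsky PDE on the line --- a
computer-assisted proof. arXiv:1710.00329, 2017.

\bibitem{ZG}
P.~Zgliczy\'nski and M.~Gidea.
Covering relations for multidimensional dynamical systems.
\emph{J. Differential Equations}, 202:32--58, 2004.

\end{thebibliography}

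\end{document}
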